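\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\tr}{{\rm Tr}}
\newcommand{\T}{{\rm T}}
\newcommand{\gf}{{\mathbb F}}
\newcommand{\GL}{{\rm GL}}

\begin{document}

\title{Computing the Weights of Cyclic Codes with One or Two Zeros Is \#P-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weights of cyclic codes with few zeros are governed by Gaussian periods and Weil sums, which have been evaluated only in special cases. In this paper, the general problem is shown to be intractable when time is measured in terms of the dimension. Over every fixed finite field, it is \#P-hard to compute one Gaussian period, and it is \#P-hard to compute one coefficient of the weight enumerator of an irreducible cyclic code. Even deciding whether a given integer is a weight of such a code is NP-hard. Computing one value of the cross-correlation of two binary m-sequences is \#P-hard under randomized reductions.
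\end{abstract}

\begin{IEEEkeywords}
Computational complexity, cross-correlation, cyclic codes, Gaussian periods, weight distribution.
\end{IEEEkeywords}

\section{Introduction}\label{sec-intro}

In what follows, $q$ is a fixed power of a prime $p$, $r=q^m$, and $\tr_{r/q}$ is the trace from $\gf_r$ to $\gf_q$. A cyclic code of length $n$ over $\gf_q$ is an ideal of $\gf_q[x]/(x^n-1)$. As in \cite{YXD}, we say that it \textit{has $t$ zeros} when its parity-check polynomial is a product of $t$ irreducible factors. A code with one zero is called \textit{irreducible}. We write $w_H(c)$ for the Hamming weight of a word $c$, and $A_w$ for the number of codewords of weight $w$. The numbers $A_w$ form the \textit{weight distribution} of the code.

Two classical problems are part of the study of these weights:
\begin{itemize}
\item The weights of an irreducible cyclic code are, up to normalization, the Gaussian periods of the underlying field \cite{BM72,DY}.
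\item The weights of a binary code with two primitive zeros are, up to normalization, the cross-correlation values of two m-sequences \cite{Katz}.
\end{itemize}
Both problems have been solved family by family. Gaussian periods are known for small orders, in the semiprimitive case and in the index 2 case (\cite{BM72,BM73,DY}). Cross-correlations are known for special decimations (\cite{Gold,Katz,XY}). Results on codes with more zeros often rest on these evaluations. For instance, Yang, Xiong and Ding \cite{YXD} determine the weight distribution of a class of codes with any number of zeros, provided that the relevant Gaussian periods are known.

Each of these solutions is a formula that can be evaluated in time polynomial in $m$, although the length is typically exponential in $m$. One would like such a formula, or at least such an algorithm, for all parameters. Algorithms are available when the order of the periods is small (\cite{GV,LW,NS}). The general case is widely described as hard, but we know of no published result that supports this by NP-hardness.

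The nearest results are the following. For arbitrary linear codes given by a matrix, it is NP-hard to decide whether $A_w>0$ \cite{BMT} and to compute the minimum distance \cite{Vardy}. Exponential sums and point counts in many variables can be \#P-hard (\cite{CCLL,MY}). Root detection and root counting are hard for univariate sparse polynomials with a growing number of terms (\cite{BCR,GKS,KS,Mil}). A Gaussian period, however, is an exponential sum of a single monomial, and a cross-correlation value is an exponential sum of a binomial. In this setting, van Dam and Seroussi \cite{DS} reduced the discrete logarithm problem to the estimation of Gauss sums, and gave an efficient quantum algorithm for that estimation.

The aim of this paper is to prove that computing Gaussian periods, the weight distribution of irreducible cyclic codes, and the cross-correlation of m-sequences are all \#P-hard. Section \ref{sec-codes} states the three problems and describes the fields that we use. Section \ref{sec-pre} collects facts on character sums and on two counting problems. Section \ref{sec-main} proves the three hardness theorems. Section \ref{sec-conclusion} summarizes them and lists what remains open.

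\section{The codes and the three problems}\label{sec-codes}

Let $r-1=nN$, let $H$ be the subgroup of $\gf_r^*$ of order $n$, and let $\theta$ generate $H$. If $\gf_q(\theta)=\gf_r$, then
\[
\mathcal{C}(r,n)=\left\{c(a)=\left(\tr_{r/q}(a\theta^i)\right)_{i=0}^{n-1}~:~a\in\gf_r\right\}
\]
is an irreducible $[n,m]$ cyclic code. The weight of $c(a)$ does not depend on the choice of $\theta$. With $\psi$ the canonical additive character of $\gf_r$, put
\[
\eta(a)=\sum_{x\in H}\psi(ax),\qquad W_d(b)=\sum_{z\in\gf_r}\psi(z^d+bz).
\]
For $a\neq0$, $\eta(a)$ is the \textit{Gaussian period} of order $N$ belonging to the cyclotomic class $aH$. Now let $q=2$, let $\gamma$ be a primitive element and let $\gcd(d,r-1)=1$. Then $W_d(\gamma^j)-1$ is the cross-correlation at shift $j$ of the m-sequences $(\tr_{r/2}(\gamma^i))_i$ and $(\tr_{r/2}(\gamma^{di}))_i$. The word $(\tr_{r/2}(\gamma^{di}+b\gamma^i))_{i=0}^{r-2}$ of the associated cyclic code has weight $(r-W_d(b))/2$.

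We consider the following problems.
\begin{itemize}
\item[(P1)] Given $\gf_r$, $n$ and $a$, where $(q-1)\mid n$, compute the integer $\eta(a)$, or equivalently $w_H(c(a))$.
\item[(P2)] Given $m$, $n$ and $w$, compute $A_w$ for the code $\mathcal{C}(r,n)$.
\item[(P3)] Given a binary field $\gf_r$, an integer $d$ coprime to $r-1$, and $b\in\gf_r$, compute $W_d(b)$.
\end{itemize}
The field is given by an irreducible polynomial of degree $m$ over $\gf_q$, and its elements by their coordinates. The integers $n,w,d$ are written in binary and $m$ in unary, so every input has size $\Theta(m)$. Classes and shifts are named by field elements, so that no discrete logarithm is involved. Every reduction below runs in polynomial time and makes a single query.

For (P1) and (P3) we use fields of the following shape.

\vspace{.1cm}
\noindent
{\bf The Standing Assumptions:}
\emph{An integer $k\geqslant2$ is given, and $m=m_0m_1m_2$, where}
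\begin{itemize}
\item[i)] \emph{$m_1$ and $m_2$ are primes with $k<m_1<m_2<2m_1$;}
\item[ii)] \emph{$m_0$ is a power of $2$ with $m_0\geqslant4D^2$, where $D=m_1m_2$.}\hfill$\blacksquare$
\end{itemize}

By Bertrand's postulate, these conditions can be met with $m=O(k^6)$. Note that $D$ is odd and $D\geqslant15$. Define
\[
K_i=\gf_{q^{m_i}}\ (i=0,1,2),\qquad E=K_1K_2=\gf_{q^D},\qquad \sigma=q^{m_0},\qquad \T=\tr_{r/\sigma},
\]
and let $R=K_1^*K_2^*$. This group has order $(q-1)n_1n_2$, where $n_i=(q^{m_i}-1)/(q-1)$. The field $\gf_r$ can be constructed in deterministic polynomial time \cite{Shoup}. Bases of its subfields are then found as kernels of the linear maps $x\mapsto x^{q^{m_i}}-x$.

\begin{lemma}\label{lem-tensor}
(a) Bases of $K_1$ and $K_2$ identify $E$ with the space of $m_1\times m_2$ matrices over $\gf_q$, in such a way that $R$ becomes the set of matrices of rank one.

(b) Every $\gf_q$-linear map $\lambda:E\rightarrow K_0$ has the form $\lambda(x)=\T(ax)$ for a unique $a\in\gf_r$, which can be computed in polynomial time.
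\end{lemma}

\begin{proof}
Since $m_1$ and $m_2$ are coprime, the products of the two bases form a basis of $E$. In this basis, $x_1x_2$ is the outer product of the coordinate vectors of $x_1\in K_1$ and $x_2\in K_2$. This proves (a).

Since $m_0$ and $D$ are coprime, an $\gf_q$-basis of $E$ is a $K_0$-basis of $\gf_r$. Hence $\lambda$ extends uniquely to a $K_0$-linear functional on $\gf_r$. The trace form is nondegenerate, so $a$ is the unique solution of a system of linear equations.
\end{proof}

The idea of viewing a product of cyclic codes of coprime lengths as a cyclic code goes back to Burton and Weldon \cite{BW}.

\section{Character sums and two counting problems}\label{sec-pre}

Let $\psi_0$ be the canonical additive character of $K_0$, so that $\psi=\psi_0\circ\T$. If $\gf_q^*\subseteq H$, the orthogonality of additive characters gives
\begin{equation}\label{equ-weight}
w_H(c(a))=n-\frac1q\sum_{y\in\gf_q}\sum_{x\in H}\psi(yax)=\frac{q-1}{q}\left(n-\eta(a)\right).
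\end{equation}

Nontrivial multiplicative characters are extended by $\chi(0)=0$. The next lemma is a case of Weil's bound \cite[Ch.~II, Theorem 2G]{Schmidt}. For $\mu=0$ the sum in it equals $-1$.

\begin{lemma}\label{lem-weil}
If $\chi$ is a nontrivial multiplicative character of $\gf_r$, $t\in\gf_r^*$ and $\mu\in\gf_r$, then
\[
\Bigl|\sum_{y\in\gf_r}\chi(y+t)\bar\chi(y)\psi(\mu y)\Bigr|\leqslant2\sqrt r .
\]
\end{lemma}

We also use the criterion for irreducible binomials \cite[Theorem 3.75]{LN}, in the following form.

\begin{lemma}\label{lem-binomial}
Let $F$ be a finite field, $\ell$ an odd prime, and $\theta_0\in F^*$ an element of order $n_0$. If $\ell$ divides $n_0$ but not $|F^*|/n_0$, then $X^L-\theta_0$ is irreducible over $F$ for every power $L$ of $\ell$.
\end{lemma}

The quadratic sums in the next lemma were studied by Gold \cite{Gold}. We include the proof because their signs will matter.

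\begin{lemma}\label{lem-gold}
Let $q=2$. Under the Standing Assumptions, put
\[
G(c)=\sum_{y\in\gf_r}\psi(y^{\sigma+1}+cy),\qquad \tau(\beta)=\beta^\sigma+\beta^{1/\sigma}.
\]

(a) The map $\tau$ is $K_0$-linear, with kernel $K_0$ and image $\ker\T$.

(b) $G(c+\tau(\beta))=\psi(\beta^{\sigma+1}+c\beta)\,G(c)$ for all $c,\beta\in\gf_r$.

(c) $G(c)=\pm\sqrt{r\sigma}$ if $\T(c)=1$, and $G(c)=0$ otherwise.

(d) If $c\in E$ and $\T(c)=1$, then $G(c)=G(1)$.
\end{lemma}

\begin{proof}
The kernel of $\tau$ is $\gf_{\sigma^2}\cap\gf_r=K_0$, because $D$ is odd. As $\T\circ\tau=0$, part (a) follows by counting dimensions. Next,
\begin{equation}\label{equ-polar}
\psi\left((y+\beta)^{\sigma+1}\right)=\psi\left(y^{\sigma+1}+\beta^{\sigma+1}+\tau(\beta)y\right),
\end{equation}
so the substitution $y\mapsto y+\beta$ gives (b). By (\ref{equ-polar}) and (a),
\[
G(c)^2=\sum_{t\in\gf_r}\psi(t^{\sigma+1}+ct)\sum_{y\in\gf_r}\psi(\tau(t)y)
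=r\sum_{t\in K_0}\psi_0\left(t^2+t\T(c)\right).
\]
Since $\psi_0(t^2)=\psi_0(t)$, this proves (c).

On $E$, the map $\T$ is the trace to $\gf_2$, and $\T(1)=1$. Also $\tau$ maps $E$ to itself with kernel $\gf_2$. Hence $\tau(E)=E\cap\ker\T$, and in (d) we may write $c=1+\tau(\beta)$ with $\beta\in E$. The degree $[\gf_r:E]=m_0$ is even, so $\psi$ is trivial on $E$. Now (d) follows from (b).
\end{proof}

Our reductions start from two counting problems. The first is to count the satisfying assignments of a 3-CNF formula, which is \#P-complete \cite{Val2}. We convert it into a question on matrices of rank one by the usual linearization (compare \cite{BFS}).

\begin{lemma}\label{lem-sat}
From a 3-CNF formula with $S$ satisfying assignments one can compute, in polynomial time, an integer $k\geqslant2$ and a space $U$ of symmetric $k\times k$ matrices over $\gf_q$ that contains exactly $(q-1)S$ matrices of rank one. Each of these has a nonzero upper left entry.
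\end{lemma}

\begin{proof}
Take an unknown $v_0$, an unknown $v_i$ for each Boolean variable $X_i$, and an unknown $y_j$ for each clause. Let $k$ be the number of unknowns. Attach the linear form $v_0-v_i$ to the literal $X_i$, and the form $v_i$ to its negation. If the literals of the $j$-th clause have forms $f_{j1},f_{j2},f_{j3}$, impose
\[
v_i(v_i-v_0)=0,\qquad y_j(y_j-v_0)=0,\qquad y_jv_0=f_{j1}f_{j2},\qquad y_jf_{j3}=0
\]
for all $i$ and $j$. The first two families of equations show that every nonzero solution has $v_0\neq0$. The solutions with $v_0=1$ correspond bijectively to the satisfying assignments.

Replace each quadratic monomial by the corresponding entry of a symmetric matrix, listing $v_0$ first, and let $U$ be the solution space of the resulting linear equations. A symmetric matrix of rank one is a nonzero multiple of $vv^{\top}$ for some vector $v\neq0$. It lies in $U$ exactly when $v$ solves the quadratic equations.
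\end{proof}

Under the Standing Assumptions we place $U$ in the upper left corner of the $m_1\times m_2$ matrices. Then
\begin{equation}\label{equ-U}
U\subset E,\qquad \dim U\leqslant\frac{k(k+1)}2\leqslant\frac D2,\qquad |U\cap R|=(q-1)S.
\end{equation}

For the second problem, take a simple bipartite graph whose two parts are each numbered $1,\ldots,k$. Every vertex has a multiset of labels from $\{1,\ldots,k\}$, of size equal to its degree. A \textit{labelling} assigns a label to each edge so that the edges at every vertex carry exactly the multiset of that vertex. Let $\Lambda$ be the number of labellings.

\begin{lemma}\label{lem-label}
Computing $\Lambda$ is \#P-hard, and deciding whether $\Lambda>0$ is NP-hard.
\end{lemma}

\begin{proof}
In a graph without isolated vertices, give each vertex one label $1$ and let its other labels be $2$. Then $\Lambda$ counts the perfect matchings, and this count is \#P-hard \cite{Val1}.

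For a partial Latin square of order $k$, join a row to a column when their common cell is empty, and give each row and column its set of missing symbols. Labellings are then completions of the square. Deciding whether a completion exists is NP-complete \cite{Col}.
\end{proof}

\section{The complexity of the weights}\label{sec-main}

\subsection{The case of one Gaussian period}\label{sec-period}

Under the Standing Assumptions, take $H=K_0^*R$. Since $K_0^*\cap R=\gf_q^*$, its order is $n=(\sigma-1)n_1n_2$. It contains $K_0^*$, $K_1^*$ and $K_2^*$, so it generates the field $\gf_r$. Let $R_0$ be a set of representatives of $R/\gf_q^*$. Every element of $H$ is uniquely of the form $tx$ with $t\in K_0^*$ and $x\in R_0$. Therefore
\begin{equation}\label{equ-eta}
\eta(a)=\sum_{x\in R_0}\sum_{t\in K_0^*}\psi_0\left(t\,\T(ax)\right)
=\sigma\cdot\left|\{x\in R_0:\T(ax)=0\}\right|-n_1n_2.
\end{equation}
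By Lemma \ref{lem-tensor}, the condition $\T(ax)=0$ can express any $m_0$ linear equations on a matrix of rank one. This gives our first result.

\begin{thm}\label{thm-period}
For every fixed $q$, Problem (P1) is \#P-hard under deterministic reductions. Thus computing the weight of a given word of an irreducible cyclic code is \#P-complete. Moreover, it is NP-hard to decide whether a Gaussian period is positive.
\end{thm}

\begin{proof}
Given a formula with $S$ satisfying assignments, construct $U$ as in (\ref{equ-U}). Since $m_0\geqslant D$, there is an $\gf_q$-linear map $\lambda:E\rightarrow K_0$ with kernel exactly $U$. Let $a$ represent it as in Lemma \ref{lem-tensor}(b). Then $a\neq0$, and (\ref{equ-eta}) gives
\[
\eta(a)=\sigma S-n_1n_2.
\]
So $\eta(a)$ determines $S$, and by (\ref{equ-weight}) so does $w_H(c(a))$. As $\sigma>n_1n_2$, the period is positive exactly when $S>0$. Finally, the weight is the number of $x\in\gf_r$ with $x^n=1$ and $\tr_{r/q}(ax)\neq0$, so it is a \#P function.
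\end{proof}

\begin{rem}
(1). The Gauss sum $\sum_z\psi(az^N)$ equals $1+N\eta(a)$, and the affine curve $y^q-y=az^N$ has $q(1+N(n-w_H(c(a))))$ points over $\gf_r$. Hence both quantities are \#P-hard to compute.

(2). Random sampling estimates $\eta(a)$ in polynomial time to within $n/m^c$, for any fixed $c$. In contrast, for every fixed $\varepsilon>0$ it is \#P-hard to estimate it to within $n2^{-m^\varepsilon}$. Indeed, if we also require $m_0\geqslant(\log_2(2n_1n_2))^{1/\varepsilon}$, this error is less than $\sigma/2$.

(3). Problem (P1) is solvable in polynomial time if $n$ or $N$ is bounded by a polynomial in $m$. In the first case one lists $H$. In the second case one applies the algorithm of Lauder and Wan \cite{LW} to the curve in (1).
\end{rem}

\begin{exam}
Formula (\ref{equ-eta}) needs only that $m_0,m_1,m_2$ are pairwise coprime. Let $q=2$ and $(m_0,m_1,m_2)=(1,2,3)$, so that $r=64$, $n=21$ and $N=3$. Each $a\neq0$ gives a bilinear form on $\gf_2^2\times\gf_2^3$. The $21$ forms of rank one vanish on $13$ pairs of nonzero vectors, and the $42$ forms of rank two vanish on $9$. The periods are therefore $5$ and $-3$, which are the known semiprimitive values. The weight enumerator of $\mathcal{C}(64,21)$ is $1+21z^8+42z^{12}$.
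\end{exam}

\subsection{The case of the weight distribution}\label{sec-dist}

Theorem \ref{thm-period} does not settle (P2). The input of (P2) contains no field element, so the whole instance has to be carried by the integer $w$. We achieve this with a code whose weights record the ranks in a list of matrix pencils. The Standing Assumptions are not used in this subsection, and the letters $m_1,m_2,K_1,K_2,E$ are defined anew.

\subsubsection{A packing problem}

Take an instance of Lemma \ref{lem-label} with $g\geqslant1$ edges. We may assume that the labels of the left vertices and those of the right vertices form the same multiset, since otherwise $\Lambda=0$. Choose parameters as in Table \ref{Table-par}. All of them are bounded by a polynomial in $k$, and $\ell\mid(Q-1)$.

\begin{table}[ht]
\caption{The parameters of the reduction to Problem (P2).}\label{Table-par}
\begin{center}
\begin{tabular}{|c|c|}
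\hline
Parameter & Value\\\hline\hline
$h,\ c$ & $h=k+1$, $c=h^3$\\\hline
$m_1<m_2$ & the two least primes greater than $22c$\\\hline
$\ell$ & $3$ if $p\neq3$, and $5$ if $p=3$\\\hline
$L$ & the least power of $\ell$ with $L\geqslant g$\\\hline
$Q$ & the least power of $q^4$ with $Q\geqslant3L$\\\hline
$B$ & $Q^3$\\\hline
\end{tabular}
\end{center}
\end{table}

In the manner of the standard numerical matching reductions \cite{GJ}, we form a multiset of positive integers, called \textit{items}. They are listed in Table \ref{Table-items}, where labels are taken with their multiplicities.

\begin{table}[ht]
\caption{The items.}\label{Table-items}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Item & One for each & Range\\\hline\hline
$x_{u,t}=4c+uh+t$ & label $t$ of the left vertex $u$ & $(4c,5c)$\\\hline
$y_{v,t}=6c+vh^2-t$ & label $t$ of the right vertex $v$ & $(6c,7c)$\\\hline
$z_{u,v}=m_1-10c-uh-vh^2$ & edge $(u,v)$ & $(m_1-11c,m_1-10c)$\\\hline
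$m_1$ & of the integers $1,\ldots,L-g$ & \\\hline
\end{tabular}
\end{center}
\end{table}

There are $L+2g\leqslant Q$ items, and their sum is $Lm_1$. An \textit{arrangement} is an $L\times(Q+1)$ array of nonnegative integers whose nonzero entries are exactly the items. It is \textit{balanced} if every row has sum $m_1$.

\begin{lemma}\label{lem-pack}
The number of balanced arrangements is
\[
\Lambda\cdot\frac{L!}{(L-g)!}\,(Q+1)^L\left(Q(Q-1)\right)^g.
\]
\end{lemma}

\begin{proof}
Exactly $L$ items exceed $m_1/2$, namely the $z_{u,v}$ and the copies of $m_1$. So each row of a balanced arrangement contains exactly one of them, and a copy of $m_1$ is alone in its row.

The other items in the row of $z_{u,v}$ have sum $10c+uh+vh^2$, which lies in $(10c,11c)$. A single such item is below $7c$, and two $x$-items sum to less than $10c$. Two $y$-items, or any three items, sum to more than $12c$. Hence these other items are one $x_{u',t}$ and one $y_{v',t'}$, and
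\[
(t-t')+(u'-u)h+(v'-v)h^2=0.
\]
The three differences are less than $h$ in absolute value, so they all vanish. Giving the edge $(u,v)$ the label $t$ then defines a labelling, because every item is used once.

Conversely, a labelling determines the $g$ triples, and these are distinct. They can be assigned to rows in $L!/(L-g)!$ ways. Each triple can be placed within its row in $(Q+1)Q(Q-1)$ ways, and each copy of $m_1$ in $Q+1$ ways.
\end{proof}

\begin{exam}
Take the complete bipartite graph with $k=2$, with labels $\{1,2\}$ at every vertex. Then $c=27$ and $m_1=599$. The $x$-items are $112,113,115,116$, the $y$-items are $169,170,178,179$, and the $z$-items are $305,308,314,317$. One of the two labellings gives the triples $(112,170,317)$, $(113,178,308)$, $(116,169,314)$ and $(115,179,305)$, each of sum $599$.
\end{exam}

\subsubsection{The code and its weights}

Define
\[
K_1=\gf_{B^{m_1}},\quad K_2=\gf_{B^{m_2}},\quad E=K_1K_2,\quad P=\gf_{Q^2},\quad F=EP,\quad H_0=K_1^*K_2^*P^*.
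\]
The degree $[E:\gf_Q]=3m_1m_2$ is odd, so $E\cap P=\gf_Q$ and $[F:E]=2$. Thus $H_0$ is the disjoint union of the $Q+1$ cosets $yK_1^*K_2^*$ with $y\in P^*/\gf_Q^*$, and its order is
\[
n_0=(Q+1)\,\frac{(B^{m_1}-1)(B^{m_2}-1)}{B-1}.
\]
A generator $\theta_0$ of $H_0$ satisfies $\gf_q(\theta_0)=F$.

Since $\ell\mid(B-1)$, we have $|F^*|/(B-1)\equiv2m_1m_2\not\equiv0\pmod\ell$. As $\gf_B^*\subseteq H_0$, the prime $\ell$ divides $n_0$ but not $|F^*|/n_0$. By Lemma \ref{lem-binomial}, a root $\theta$ of $X^L-\theta_0$ has degree $L$ over $F$. Its order is $n_0L$, because $\ell\mid n_0$. Our code is the irreducible code $\mathcal{C}(r,n)$ with
\begin{equation}\label{equ-code}
r=B^{2m_1m_2L},\qquad n=n_0L.
\end{equation}
Its dimension $m$ is bounded by a polynomial in $k$.

For $a\in\gf_r$, put $a_j=\tr_{\gf_r/F}(a\theta^j)$ for $0\leqslant j<L$. The map $a\mapsto(a_0,\ldots,a_{L-1})$ is a bijection onto $F^L$. Each element of $\langle\theta\rangle$ is uniquely of the form $\theta^jx$ with $0\leqslant j<L$ and $x\in H_0$, and
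\[
\tr_{r/q}(a\theta^jx)=\tr_{F/\gf_q}(a_jx).
\]
So the code is a direct sum of $L$ shorter codes. Decompositions of this kind are well known; see for example \cite{PV}.

For $\alpha\in F$ and $y\in P$, let $M_\alpha(y)$ be the $m_1\times m_2$ matrix over $\gf_B$ of the bilinear form
\[
K_1\times K_2\rightarrow\gf_B,\qquad (x_1,x_2)\mapsto\tr_{F/\gf_B}(\alpha yx_1x_2).
\]
Call an $\gf_Q$-linear map from $P$ to the $m_1\times m_2$ matrices over $\gf_B$ a \textit{pencil}. An $\gf_Q$-basis of $P$, multiplied by $\gf_B$-bases of $K_1$ and $K_2$, gives an $\gf_B$-basis of $F$. Hence $\alpha\mapsto M_\alpha$ is a bijection from $F$ onto the set of all pencils. The \textit{corank}
\[
\delta_\alpha(y)=m_1-{\rm rank}\,M_\alpha(y)
\]
depends only on the class of $y$ in $P^*/\gf_Q^*$.

There are $B^{m_1}-B^{\delta_\alpha(y)}$ elements $x_1$ outside the left kernel of the form. For each of them, $\tr_{F/\gf_q}(\alpha yx_1x_2)\neq0$ for exactly $(1-1/q)B^{m_2}$ elements $x_2$. Each element of $K_1^*K_2^*$ is a product $x_1x_2$ in $B-1$ ways. We conclude that
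\begin{equation}\label{equ-pencilweight}
w_H(c(a))=\frac{(q-1)B^{m_2}}{q(B-1)}\sum_{j=0}^{L-1}\ \sum_{y\in P^*/\gf_Q^*}\left(B^{m_1}-B^{\delta_{a_j}(y)}\right).
\end{equation}

It remains to count pencils with given coranks. Write $\GL_i$ for $\GL_i(\gf_B)$, with $|\GL_0|=1$. Let $\nu=\prod_{i=0}^{m_1-1}(B^{m_2}-B^i)$ be the number of $m_1\times m_2$ matrices of rank $m_1$ over $\gf_B$.

\begin{lemma}\label{lem-pencil}
Let $(\delta_y)$ be nonnegative integers indexed by $P^*/\gf_Q^*$, at least one of which is zero. If $\sum_y\delta_y>m_1$, then no pencil has these coranks. If $\sum_y\delta_y=m_1$, then exactly $\nu\,|\GL_{m_1}|/\prod_y|\GL_{\delta_y}|$ pencils have them.
\end{lemma}

\begin{proof}
Choose a basis $y_0,y_1$ of $P$ over $\gf_Q$ with $\delta_{y_1}=0$. A pencil $M$ is determined by the arbitrary pair $M_0=M(y_0)$, $M_1=M(y_1)$. If it has the given coranks, then $M_1$ has trivial left kernel. The other $Q$ classes are represented by $y_0-\lambda y_1$ with $\lambda\in\gf_Q$, and their left kernels are
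\[
V_\lambda=\{v\in\gf_B^{m_1}:vM_0=\lambda vM_1\}.
\]
The sum of these spaces is direct. Indeed, take a shortest nontrivial relation $\sum v_\lambda=0$ with $v_\lambda\in V_\lambda$. Multiplying by $M_0$ gives $(\sum\lambda v_\lambda)M_1=0$, so $\sum\lambda v_\lambda=0$. A combination of the two relations is then shorter and still nontrivial, a contradiction. Hence $\sum_y\delta_y\leqslant m_1$.

If equality holds, then $\gf_B^{m_1}=\bigoplus V_\lambda$ and $M_0=\Delta M_1$, where $\Delta$ acts as $\lambda$ on $V_\lambda$. Conversely, any $M_1$ of rank $m_1$ and any direct decomposition with the prescribed dimensions define in this way a pencil with the given coranks. There are $\nu$ choices of $M_1$, and $|\GL_{m_1}|/\prod_y|\GL_{\delta_y}|$ decompositions.
\end{proof}

\begin{thm}\label{thm-dist}
For every fixed $q$, Problem (P2) is \#P-hard, and deciding whether $A_w>0$ is NP-hard, both under deterministic reductions. In particular, it is NP-hard to approximate $A_w$ within any multiplicative factor.
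\end{thm}

\begin{proof}
Use the code (\ref{equ-code}). Let $w$ be the right side of (\ref{equ-pencilweight}) when the array $(\delta_{a_j}(y))$ is replaced by an arrangement. This integer does not depend on the arrangement, and it can be computed in polynomial time.

The array has $L(Q+1)<B$ entries. So the base-$B$ digits of $\sum_{j,y}B^{\delta_{a_j}(y)}$ are the multiplicities of its entries. It follows that $c(a)$ has weight $w$ if and only if its array of coranks is an arrangement.

There are at most $Q$ items, so each row of an arrangement contains a zero. By Lemma \ref{lem-pencil}, an arrangement can arise from a codeword only if all its row sums are at most $m_1$. As the total is $Lm_1$, it must then be balanced. By the same lemma, each balanced arrangement arises from exactly
\[
\Omega=\frac{\nu^L\,|\GL_{m_1}|^L}{\prod_{\delta}|\GL_\delta|}
\]
codewords, where $\delta$ runs over the items. This number is the same for all balanced arrangements. Lemma \ref{lem-pack} now gives
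\[
A_w=\Lambda\cdot\Omega\,\frac{L!}{(L-g)!}\,(Q+1)^L\left(Q(Q-1)\right)^g.
\]
The factor multiplying $\Lambda$ is positive and computable in polynomial time. The theorem follows from Lemma \ref{lem-label}.
\end{proof}

\subsection{The case of two primitive zeros}\label{sec-corr}

Let $q=2$ and return to the Standing Assumptions. Now $R$ has order $n=(2^{m_1}-1)(2^{m_2}-1)<2^D$. The sum $W_d(b)$ runs over the whole field, so it cannot be confined to $R$. Instead, we choose $d$ so that $W_d(b)$ splits into Gold sums indexed by $R$ and an error term.

\subsubsection{The decimation}

A prime divisor $\ell$ of $2^{m_i}-1$, for $i=1,2$, is odd and congruent to $1$ modulo $m_i$. So $\ell>2m_1>m_2$, and $\ell\nmid m$. Hence $(r-1)/(2^{m_i}-1)\equiv m/m_i\not\equiv0\pmod\ell$. This shows that $n$ and $(r-1)/n$ are coprime, so $\gf_r^*=Y\times R$ with $|Y|=(r-1)/n$. Also $\gcd(\sigma+1,r-1)=1$, since $D$ is odd. Define $d$ by
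\[
d\equiv\sigma+1\pmod{|Y|},\qquad d\equiv2(\sigma+1)\pmod n.
\]
Then $\gcd(d,r-1)=1$.

Write $z\in\gf_r^*$ as $z=y_0x^{-1}$ with $y_0\in Y$ and $x\in R$, and put $y=y_0x^{-2}$. Then $z=xy$ and $z^d=y^{\sigma+1}$. Hence
\[
W_d(b)=1+\sum_{x\in R}\ \sum_{y\in x^{-2}Y}\psi(y^{\sigma+1}+bxy).
\]
We detect the condition $x^2y\in Y$ by the $n$ multiplicative characters $\chi$ that are trivial on $Y$. With $G$ as in Lemma \ref{lem-gold}, and $G_\chi(c)=\sum_{y\neq0}\chi(y)\psi(y^{\sigma+1}+cy)$, we obtain
\begin{equation}\label{equ-split}
nW_d(b)=\sum_{x\in R}G(bx)+\mathcal{E}(b),\qquad
\mathcal{E}(b)=\sum_{x\in R}\sum_{\chi\neq1}\chi(x^2)G_\chi(bx).
\end{equation}
We have to choose $b$ so that $\mathcal{E}(b)$ is small, the nonzero terms $G(bx)$ are those with $x\in U$, and these terms all have the same sign.

\subsubsection{The error term}

Let $U$ be as in (\ref{equ-U}). Let $b_0\in E$ be the element for which $\T(b_0x)$ is the upper left entry of $x$, for all $x\in E$. It exists because $\T$ is the trace to $\gf_2$ on $E$. By Lemma \ref{lem-sat},
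\begin{equation}\label{equ-b0}
\T(b_0x)=1\quad\mbox{for each of the $S$ elements }x\in U\cap R.
\end{equation}
Let $\tilde U$ be the $K_0$-span of $U$ in $\gf_r$, and put
\[
V=\{v\in\gf_r:\T(vu)=0\mbox{ for all }u\in U\}.
\]
The $K_0$-spaces $V$ and $\tilde U$ are orthogonal complements for the trace form. Moreover $\tilde U\cap E=U$, and $|\tilde U|\leqslant\sigma^{D/2}=\sqrt r$. Call $v\in V$ \textit{good} if $b=b_0+v$ satisfies
\[
\T(bx)\neq1\ \mbox{ for all }x\in R\setminus U,\qquad\mbox{and}\qquad|\mathcal{E}(b)|<\tfrac12\sqrt{r\sigma}.
\]

\begin{lemma}\label{lem-good}
A uniformly random $v\in V$ fails to be good with probability at most $5n^2/\sqrt\sigma$.
\end{lemma}

\begin{proof}
If $x\in R\setminus U$, then $x\notin\tilde U$, so $\T(vx)$ is uniform on $K_0$. Thus the first condition fails with probability at most $n/\sigma$.

Fix $x\in R$ and $\chi\neq1$. The average of $\psi(vxt)$ over $V$ is $1$ if $xt\in\tilde U$, and $0$ otherwise. Expanding the square and using (\ref{equ-polar}), we get
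\[
\mathbb{E}_v\left|G_\chi((b_0+v)x)\right|^2
=\sum_{t\in x^{-1}\tilde U}\psi(t^{\sigma+1}+b_0xt)\sum_{y\in\gf_r}\chi(y+t)\bar\chi(y)\psi(\tau(t)y).
\]
The term $t=0$ equals $r-1$. There are fewer than $\sqrt r$ other terms, and each is at most $2\sqrt r$ in absolute value by Lemma \ref{lem-weil}. So this average is at most $3r$.

By the Cauchy--Schwarz inequality, $\mathbb{E}_v|\mathcal{E}(b_0+v)|\leqslant n^2\sqrt{3r}$. By Markov's inequality, the second condition fails with probability at most $2\sqrt3\,n^2/\sqrt\sigma$. Adding the two bounds completes the proof.
\end{proof}

\subsubsection{The signs}

For a random $v$, the nonzero Gold sums in (\ref{equ-split}) may have different signs. We align them by multiplying $v$ by a scalar from $K_0$.

\begin{lemma}\label{lem-sign}
For each $v\in V$ one can compute, in polynomial time, a basis of an $\gf_2$-subspace $Z_v\subseteq K_0$ with $|Z_v|\geqslant\sigma2^{-D^2}$ such that
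\[
G((b_0+\xi v)x)=G(1)\quad\mbox{for all }\xi\in Z_v\mbox{ and }x\in U\cap R.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem-gold}(a), we can compute a $K_0$-linear map $\rho:\ker\T\rightarrow\gf_r$ such that $\tau\circ\rho$ is the identity. For $u\in U$ we have $vu\in\ker\T$. Put $\beta_u=\rho(vu)$, so that $\xi vu=\tau(\xi\beta_u)$ for $\xi\in K_0$. Since $\xi^{\sigma+1}=\xi^2$, Lemma \ref{lem-gold}(b) gives
\[
G((b_0+\xi v)u)=(-1)^{f_\xi(u)}G(b_0u),\qquad
f_\xi(u)=\tr_{r/2}\left(\xi^2\beta_u^{\sigma+1}+\xi b_0u\beta_u\right).
\]
For fixed $u$, the function $f_\xi(u)$ is $\gf_2$-linear in $\xi$. For fixed $\xi$, it is a quadratic form in $u$, because $\beta_u$ and $\beta_u^\sigma$ are $\gf_2$-linear in $u$.

Let $Z_v$ be the set of $\xi$ for which $f_\xi$ vanishes on $U$. A quadratic form vanishes identically as soon as it vanishes at the vectors of a basis and at their pairwise sums. So $Z_v$ is the solution space of at most $D^2$ explicit linear equations over $\gf_2$. Finally, for $x\in U\cap R$ we have $b_0x\in E$, so $G(b_0x)=G(1)$ by (\ref{equ-b0}) and Lemma \ref{lem-gold}(d).
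\end{proof}

\begin{thm}\label{thm-corr}
Problem (P3) is \#P-hard under randomized reductions. More precisely, from a 3-CNF formula with $S$ satisfying assignments one can compute $\gf_r$, $d$ and a random $b$, in polynomial time, such that with probability at least $1-2^{-D}$ the number $S$ is the integer nearest to
\[
\frac{n\,|W_d(b)|}{\sqrt{r\sigma}}.
\]
\end{thm}

\begin{proof}
Choose $v\in V$ uniformly, then choose $\xi\in Z_v$ uniformly, and let $b=b_0+\xi v$. Given $v$, each value of $\xi$ has probability at most $2^{D^2}/\sigma$. For each fixed $\xi\neq0$, the element $\xi v$ is uniform on $V$. Treating $\xi=0$ separately and summing over the other values, we find from Lemma \ref{lem-good} that $\xi v$ fails to be good with probability at most
\[
\frac{2^{D^2}}{\sigma}+2^{D^2}\cdot\frac{5n^2}{\sqrt\sigma}\leqslant6\cdot2^{2D-D^2}<2^{-D}.
\]
Here we used $n<2^D$, $\sqrt\sigma\geqslant2^{2D^2}$ and $D\geqslant15$.

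Suppose that $\xi v$ is good. By Lemma \ref{lem-gold}(c), $G(bx)=0$ for $x\in R\setminus U$. By Lemma \ref{lem-sign}, $G(bx)=G(1)$ for the $S$ elements $x\in U\cap R$. So (\ref{equ-split}) becomes
\[
nW_d(b)=S\,G(1)+\mathcal{E}(b),
\]
with $|G(1)|=\sqrt{r\sigma}$ and $|\mathcal{E}(b)|<\frac12\sqrt{r\sigma}$. The claim follows.
\end{proof}

\section{Conclusions}\label{sec-conclusion}

We studied the cost of determining the weights of cyclic codes as a function of the dimension, and proved that the following tasks are \#P-hard:
\begin{itemize}
\item computing one Gaussian period, or the weight of one word of an irreducible cyclic code, over any fixed alphabet;
\item computing one term of the weight distribution of an irreducible cyclic code, over any fixed alphabet;
\item computing one cross-correlation value of two binary m-sequences (under randomized reductions).
\end{itemize}
Unless ${\rm P}={\rm P}^{\#{\rm P}}$, no formula that can be evaluated in time polynomial in $m$ covers all Gaussian periods or all irreducible cyclic codes. Some restriction on the parameters, such as the hypothesis on the periods in \cite{YXD}, is therefore unavoidable. Likewise, the quantum algorithm of \cite{GV} cannot be extended to compute $A_w$ for all irreducible cyclic codes in polynomial time unless ${\rm NP}\subseteq{\rm BQP}$.

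These are worst-case results for fixed characteristic and growing degree, and they do not exclude algorithms that are polynomial in the length. Our methods do not settle the complexity of Gaussian periods over prime fields, of cyclotomic numbers, or of the minimum distance of cyclic codes with a bounded number of zeros. It would also be of interest to derandomize Theorem \ref{thm-corr} and to extend it to odd characteristic.

\end{document}
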